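\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\res}{\operatorname{res}}
\renewcommand{\phi}{\varphi}

\title{Decidability of addition and the Frobenius map over global function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every global function field, in particular $\F_p(t)$, has decidable theory as a module over its ring of additive polynomials, with a constant for each element. We also prove that this theory is never model complete.
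\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the part of the arithmetic of a function field of characteristic $p$ that can be expressed by addition and the Frobenius map. With full multiplication, already Hilbert's tenth problem over $\F_q(t)$ has a negative answer, by Pheidas \cite{Ph} and Videla \cite{Vi}. Pheidas and Zahidi \cite{PZ} replaced multiplication by the two maps $x\mapsto tx$ and $x\mapsto x^p$, and showed that the resulting theory of $\F_q[t]$ is model complete and decidable. Results of the same kind for $\F_p((t))$ are due to Rohwer \cite{Ro} and Onay \cite{On}, and separably closed fields were treated in \cite{DDP}. Chompitaki, Kamarianakis and Pheidas \cite{CKP1} extended the theorem of \cite{PZ} to the rings obtained from $\F_q[t]$ by inverting finitely many irreducible polynomials. In \cite{CKP2} they showed that the method used for polynomials does not suffice for the field of rational functions, and recorded model completeness for that field as open, even over $\F_p$. To our knowledge, both this question and the decidability question behind it have remained open.

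We answer both, for all global function fields. The theory is decidable, but it is not model complete.

What separates the field from the rings above is that solutions may have poles at infinitely many places. For instance, the equation
\[
y_0^p+ty_1^p+\dots+t^{p-1}y_{p-1}^p=y_{p-1}
\]
has a solution with $y_{p-1}=\pi'/\pi$ for every irreducible polynomial $\pi$. So solutions cannot be found by bounding their heights.

The structure we study is a module. By the Baur--Monk theorem, its theory is decidable once we can solve systems of additive equations and compare the index $|\phi/\psi|$ of one pp-definable subgroup in another with a given integer. The finite values of these indices are the main difficulty.

Our plan for handling them comes from the work of Gregory, L'Innocente and Toffalori \cite{GLT} on modules over Pr\"ufer domains. They first cut arbitrary pp-pairs down to standard ones. They then account for a finite invariant by finitely many maximal ideals, each contributing copies of its residue field. Finally they read off the answer from a recursive set, $\mathrm{PP}(R)$, which records the finite residue fields occurring at maximal ideals that satisfy given conditions.

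We follow these three stages for the maximal ideals $(\pi)$ of $\F_p[t]$. Our standard pairs involve only simple poles at almost all places, and a simple pole at $\pi$ is an element of the residue field. Two further ingredients are needed.
\begin{itemize}
\item Our conditions on a maximal ideal are first order properties of $\F_p[t]/(\pi)$ together with the class of $t$. The recursiveness that we need comes from Ax's theorem on finite fields.
\item The field is not a direct sum of local modules, so different places interact. We show that they interact only through a finite group, and that this group is computable.
\end{itemize}

We now fix notation. A \emph{global function field} is a finite extension $E$ of $\F_p(t)$. Let $\Phi$ be the map $x\mapsto x^p$, and let $E[\Phi]$ be the ring of additive polynomials over $E$ under composition. Let $L(E)$ be the language of left $E[\Phi]$-modules with a constant for each element of $E$, and let $T(E)$ be the $L(E)$-theory of $E$. Elements of $E$ are coded by their coordinates in a fixed basis over $\F_p(t)$. The main results are the following.

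\medskip
\noindent
{\bfseries Theorem \ref{main1}.} \textit{For every global function field $E$, the theory $T(E)$ is decidable.}

\medskip
\noindent
{\bfseries Theorem \ref{main2}.} \textit{Let $E$ be a finite separable extension of $\F_p(t)$. The subset of $E$ defined by
\[
\neg\,\exists y_0\dots\exists y_{p-1}\ \Big(x=\sum_{i<p}t^iy_i^p-y_{p-1}\Big)
\]
is not definable by an existential formula of $L(E)$. Hence $T(E)$ is not model complete.}

\medskip

Every global function field is separable over $\F_p(t)$ for a suitable $t$. Both conclusions pass to the smaller language $\{+,0,1,\,x\mapsto tx,\,x\mapsto x^p\}$. Infinite constant fields and higher transcendence degree are not treated here.

Section \ref{prel} introduces the operators we work with and estimates their effect on poles. Section \ref{recur} deals with residue fields. In Section \ref{reduce} we reduce to simple poles, and Section \ref{prep} contains the algorithms and a density lemma. The main theorems are proved in Section \ref{main}.

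Two of our tools are classical. The contraction of poles by Cartier operators is familiar from \cite{Ch} and \cite{An}. The degree lowering step in Lemma \ref{normal} comes from Tits's theory of wound unipotent groups, see \cite[Appendix B]{CGP}, and versions of it are used in \cite{DK} and \cite{PZ}. Our references for model theory of modules and for the arithmetic of function fields are \cite{Pr} and \cite{FJ}.

\section{Preliminaries}\label{prel}

A \emph{pp-formula} is an existentially quantified finite system of homogeneous linear equations. For pp-formulae $\phi,\psi$ in the same variables and a module $M$, we write $|\phi/\psi(M)|$ for the index of $\phi(M)\cap\psi(M)$ in $\phi(M)$. An \emph{invariants sentence} says that $|\phi/\psi|\geq n$.

\begin{fact}[Baur--Monk, {\cite[Chapter 2]{Pr}}]\label{BM}
Every formula of the language of $R$-modules is equivalent, in all $R$-modules, to a Boolean combination of pp-formulae and invariants sentences.
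\end{fact}

If $R$ is a recursive ring, such a combination can be found by searching through formal proofs.

\begin{fact}[Neumann, \cite{Ne}]\label{Neumann}
If a group is a finite union of cosets of subgroups, then it is already the union of those among them whose subgroups have finite index.
\end{fact}

From now on $K=\F_p(t)$, and $q,q'$ denote powers of $p$, possibly $1$. Every $x\in K$ has a unique expression
\[
x=\sum_{0\leq i<q}t^i\,\Lambda_{q,i}(x)^q .
\]
The maps $\Lambda_{q,i}$ are additive and satisfy $\Lambda_{q,i}(a^qx)=a\Lambda_{q,i}(x)$. Uniqueness of the expression gives
\begin{equation}\label{rules}
\begin{gathered}
\Lambda_{q',i}\Lambda_{q,j}=\Lambda_{qq',\,j+qi},\qquad
\Lambda_{q,i}(ax)=\sum_{j<q}\Lambda_{q,i}(at^j)\,\Lambda_{q,j}(x),\\
\Lambda_{pq,i}(x^p)=
\begin{cases}\Lambda_{q,i/p}(x)&\text{if }p\mid i,\\ 0&\text{otherwise.}\end{cases}
\end{gathered}
\end{equation}

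An \emph{operator} $K^n\to K^m$ is a matrix over the ring of additive maps generated by $\Phi$, the $\Lambda_{p,i}$ and the multiplications by elements of $K$. It is \emph{polynomial} if its entries lie in $K[\Phi]$, and \emph{invertible} if it has an inverse which is an operator. For example, the map $\Lambda^{(q)}:K^m\to K^{mq}$, which applies all the $\Lambda_{q,i}$ to all coordinates, is invertible. Its inverse $\beta_q$ is polynomial.

Operators are presented by expressions in the generators. From such an expression we can evaluate the operator and write down a pp-formula defining its graph. So images and preimages of pp-definable subgroups under operators are effectively pp-definable. Conversely, each pp-definable subgroup is a coordinate projection of the kernel of an operator.

Let $\C_k$ be the set of finite sums of terms $a\Lambda_{q,i}$ with $a\in K$ and $q\geq p^k$. We call a matrix over $\C_0$ a \emph{Cartier operator}, and a matrix over $\C_1$ a \emph{contracting} operator. The elements $a$ are its \emph{coefficients}. Note that $K$-linear maps are Cartier operators.

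\begin{lemma}\label{clear}
Let $h:K^n\to K^m$ be an operator and let $\kappa:K^m\to K^m$ be contracting. One can compute $q$ and $j$ such that $\Lambda^{(q)}h$ and $\kappa^jh$ are contracting and $h\beta_q$ is polynomial.
\end{lemma}

\begin{proof}
By \eqref{rules}, $\C_k\C_l\subseteq\C_{k+l}$ and $\C_{k+1}\Phi\subseteq\C_k$. So the first two claims hold once $\log_pq$ and $j$ exceed the number of occurrences of $\Phi$ in $h$. For the third, $K[\Phi]\Phi^k$ is a left ideal of $K[\Phi]$, and $\Lambda_{p,i}K[\Phi]\Phi^{k+1}\subseteq K[\Phi]\Phi^k$. So it is enough that $\log_pq$ exceed the number of occurrences of the $\Lambda_{p,i}$ in $h$.
\end{proof}

The \emph{places} of $K$ are $\infty$ and the monic irreducible polynomials $\pi\in\F_p[t]$. For a place $v$, let $\delta_v(x)\geq0$ be the order of the pole of $x$ at $v$. For a tuple we take the maximum over its coordinates. For a Cartier operator $g$, let $e_v(g)$ be the maximum of $\delta_v$ on its coefficients.

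The letter $S$ always denotes a finite set of places containing $\infty$. We say that $g$ is \emph{regular outside $S$} if $e_\pi(g)=0$ for $\pi\notin S$. For $b\geq1$ put
\begin{align*}
B(S,b)&=\{x\in K : \delta_v(x)\leq b\text{ for }v\in S,\ \delta_\pi(x)\leq1\text{ for }\pi\notin S\},\\
L(S,b)&=\{x\in K : \delta_v(x)\leq b\text{ for }v\in S,\ \delta_\pi(x)=0\text{ for }\pi\notin S\}.
\end{align*}
The group $L(S,b)$ is finite and can be listed.

\begin{lemma}\label{poles}
Let $g$ be a Cartier operator and let $\kappa:K^r\to K^r$ be contracting.
\begin{enumerate}
\item $\delta_v(gx)\leq\delta_v(x)+e_v(g)$. Moreover, if $\delta_v$ is bounded on a set, then it is bounded on the image of that set under any operator.
\item If $\delta_v(x)>2e_v(\kappa)+1$, then $\delta_v(x-\kappa x)=\delta_v(x)$.
\item Every $x\in K^r$ is congruent modulo $(1-\kappa)K^r$ to some $x'$ with $\delta_v(x')\leq2e_v(\kappa)+1$ for all $v$.
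\end{enumerate}
\end{lemma}

\begin{proof}
We first check that
\[
\delta_v(\Lambda_{q,i}x)\leq\lceil\delta_v(x)/q\rceil .
\]
Writing $a/b=ab^{q-1}/b^q$ shows that $\Lambda_{q,i}$ preserves the local ring at $\pi$. Together with $\Lambda_{q,i}(\pi^{kq}x)=\pi^k\Lambda_{q,i}(x)$, this proves the inequality at $\pi$. At $\infty$, the non-zero terms $t^i\Lambda_{q,i}(x)^q$ have distinct degrees modulo $q$, so none has degree greater than $\deg x$.

Now (1) follows, using also $\delta_v(x^p)=p\,\delta_v(x)$. Moreover
\[
\delta_v(\kappa x)\leq\lceil\delta_v(x)/2\rceil+e_v(\kappa)\leq\max\{2e_v(\kappa)+1,\ \delta_v(x)-1\}.
\]
This gives (2). For (3), take $x'=\kappa^jx$ with $j\geq\max_v\delta_v(x)$.
\end{proof}

\section{Recursive sets}\label{recur}

In this section we turn questions about simple poles at all places into questions about finite fields. We use two results on the language of rings.

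\begin{fact}[Ax, \cite{Ax}]\label{Axthm}
The set of sentences true in all finite fields is recursive. Hence so is the set of sentences true in all finite fields of characteristic $p$.
\end{fact}

\begin{fact}[Chatzidakis, van den Dries and Macintyre, \cite{CDM}]\label{CDMthm}
For each formula $\theta(X)$ in one variable there are constants $C$ and $\mu>0$ such that, in every finite field $F$, either $|\theta(F)|\leq C$ or $|\theta(F)|\geq\mu|F|$.
\end{fact}

For a finite field $F$ of characteristic $p$, $\alpha\in F$ and $c\in F^n$, put
\[
\langle\alpha,c\rangle_F=\sum_{\gamma\in\mathrm{Gal}(F/\F_p)}\frac{\gamma(c)}{t-\gamma(\alpha)}\ \in K^n .
\]
Let $F_\pi=\F_p[t]/(\pi)$, let $\alpha_\pi$ be the class of $t$ in it, and write $\langle\pi,c\rangle$ for $\langle\alpha_\pi,c\rangle_{F_\pi}$. This element has at most a simple pole at $\pi$ and no other pole, even at $\infty$. If $\delta_\pi(x)\leq1$, there is a unique $c=\res_\pi x$ such that $x-\langle\pi,c\rangle$ has no pole at $\pi$. If $\alpha\in F$ is a root of $\pi$ and we identify $\F_p(\alpha)$ with $F_\pi$, then
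\begin{equation}\label{trace}
\langle\alpha,c\rangle_F=\langle\pi,\Tr_{F/F_\pi}c\rangle .
\end{equation}

Let $g:K^n\to K^m$ be a Cartier operator, regular outside $S$. An element $\alpha$ of a perfect field $F$ of characteristic $p$ is \emph{outside $S$} if it is not a root of any $\pi\in S$. For such $\alpha$, define an additive map $g_\alpha:F^n\to F^m$ by replacing each term $a\Lambda_{q,i}$ of $g$ with
\[
c\mapsto a(\alpha)\,(\alpha^{q-1-i}c)^{1/q}.
\]
The graph of $(\alpha,c)\mapsto g_\alpha(c)$ is defined by a formula of the language of rings which does not depend on $F$. We write $g_\pi$ for the map $g_{\alpha_\pi}$ on $F_\pi^n$.

\begin{lemma}\label{local}
Given $g$ and $S$ as above, one can compute $\F_p$-linearly independent $w_1,\dots,w_k\in K^m$ without poles outside $S$, and formulae defining functions $\varepsilon_1,\dots,\varepsilon_k$, such that
\[
g\langle\alpha,c\rangle_F=\langle\alpha,g_\alpha(c)\rangle_F+\sum_{j=1}^k\Tr_{F/\F_p}\big(\varepsilon_j(\alpha,c)\big)\,w_j
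\]
for all finite $F$, all $\alpha\in F$ outside $S$ and all $c\in F^n$.
\end{lemma}

\begin{proof}
The maps $\Lambda_{q,i}$ are defined on $F(t)$ in the same way as on $K$, and there they commute with $\mathrm{Gal}(F/\F_p)$. Since $(t-\alpha)^{q-1}=\sum_{i<q}t^i\alpha^{q-1-i}$, we have
\[
\Lambda_{q,i}\Big(\frac{c}{t-\alpha}\Big)=\frac{(\alpha^{q-1-i}c)^{1/q}}{t-\alpha}.
\]
Let $s\in\F_p[t]$ be the least common denominator of the coefficients of $g$, so that $s(\alpha)\neq0$. For a coefficient $a=A/s$,
\[
\frac{a(t)}{t-\alpha}=\frac{a(\alpha)}{t-\alpha}+\frac{1}{s(\alpha)s(t)}\cdot\frac{A(t)s(\alpha)-A(\alpha)s(t)}{t-\alpha}.
\]
The last fraction is a polynomial in $t$ and $\alpha$ over $\F_p$. So we may take for the $w_j$ the standard basis vectors multiplied by $t^l/s(t)$, with $l$ below a computable bound. We get
\[
g\Big(\frac{c}{t-\alpha}\Big)=\frac{g_\alpha(c)}{t-\alpha}+\sum_j\varepsilon_j(\alpha,c)\,w_j,
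\]
where each $\varepsilon_j$ is a fixed expression in $\alpha$ and $c$ involving field operations and $p$-th roots. Now sum over the Galois group.
\end{proof}

Lemmas \ref{local} and \ref{poles}(1) show that
\begin{equation}\label{resid}
\res_\pi(gx)=g_\pi(\res_\pi x)\qquad\text{if }\pi\notin S\text{ and }\delta_\pi(x)\leq1.
\end{equation}

If $g_\pi(c)=0$, then $g\langle\pi,c\rangle$ has no pole at $\pi$, but it need not vanish. This is how different places interact. Let $\Delta(g,S)$ be the subgroup of $K^m$ generated by
\[
\{\,g\langle\pi,c\rangle : \pi\notin S,\ c\in\ker g_\pi\,\}.
\]

\begin{lemma}\label{defect}
The group $\Delta(g,S)$ is finite. One can compute it, together with a finite set $\Sigma$ of places outside $S$ such that each of its elements has the form
\[
g\Big(\sum_{\pi\in\Sigma}\langle\pi,c_\pi\rangle\Big),\qquad c_\pi\in\ker g_\pi .
\]
\end{lemma}

\begin{proof}
By Lemma \ref{local}, $\Delta(g,S)$ lies in the finite group $W$ spanned by the $w_j$. We claim that a linear form $\chi:W\to\F_p$ vanishes on $\Delta(g,S)$ if and only if every finite field $F$ of characteristic $p$ satisfies
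\[
\forall\alpha\,\forall c\ \Big(\alpha\text{ is outside }S\ \wedge\ g_\alpha(c)=0\ \rightarrow\ \exists z\ \sum_j\chi(w_j)\,\varepsilon_j(\alpha,c)=z^p-z\Big).
\]
The elements $z^p-z$ are exactly those of trace zero, so the conclusion of the implication says that $\chi(g\langle\alpha,c\rangle_F)=0$. Taking $F=F_\pi$ proves one direction. For the other, suppose that $g_\alpha(c)=0$ in any $F$, with $\alpha$ a root of $\pi\notin S$. Then $g\langle\alpha,c\rangle_F$ has no pole at $\pi$. So \eqref{trace} and \eqref{resid} show that it is one of the generators of $\Delta(g,S)$. This proves the claim.

By Fact \ref{Axthm} we can therefore list the forms vanishing on $\Delta(g,S)$, and these determine it. To find $\Sigma$, run through the places outside $S$ until their contributions generate the whole group.
\end{proof}

\begin{lemma}\label{except}
There is a procedure which, given a formula $\theta(X)$ of the language of rings, halts exactly when the set $\{\pi : F_\pi\models\theta(\alpha_\pi)\}$ is finite, and then returns a finite set of places containing it.
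\end{lemma}

\begin{proof}
Using Fact \ref{Axthm}, search for a non-zero $s\in\F_p[t]$ such that $\forall X(\theta(X)\rightarrow s(X)=0)$ holds in all finite fields of characteristic $p$. If one is found, return its irreducible factors.

We must show that $s$ exists when the set in question is finite. In that case, for all large $F$, no element of $\theta(F)$ generates $F$ over $\F_p$. Hence $|\theta(F)|\leq2|F|^{1/2}$. By Fact \ref{CDMthm}, there is then an integer $C'$ with $|\theta(F)|\leq C'$ for all finite $F$ of characteristic $p$. Since $\theta(F)$ is stable under Frobenius, its elements have degree at most $C'$ over $\F_p$. So $s=\prod_{1\leq j\leq C'}(t^{p^j}-t)$ works.
\end{proof}

\section{Reducing to simple poles}\label{reduce}

This section shows that every invariant of $K$ can be computed from pairs of the following kind.

\begin{definition}\label{simple}
A \emph{simple pair} consists of Cartier operators $f:K^n\to K^m$, $f':K^{n'}\to K^{m'}$ and $h:K^{n'}\to K^n$ with $h(\ker f')\subseteq\ker f$, a set $S$ outside which all three are regular, and an integer $b\geq1$, such that
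\begin{enumerate}
\item[(S1)] $\ker f=(\ker f\cap B(S,b)^n)+h(\ker f')$;
\item[(S2)] if $y\in\ker f'$, $\pi\notin S$ and $\delta_\pi(hy)\leq1$, then $\delta_\pi(y)\leq1$.
\end{enumerate}
Its \emph{index} is $[\ker f:h(\ker f')]$.
\end{definition}

\begin{theorem}\label{reduction}
There is an algorithm which, given pp-formulae $\phi$ and $\psi$, either reports correctly that $|\phi/\psi(K)|$ is infinite, or returns two simple pairs whose indices have product $|\phi/\psi(K)|$.
\end{theorem}

The proof rests on a normal form. Call an operator $K^r\to K^r\times K^l$ \emph{reduced} if it has the form
\[
x\mapsto(x-\kappa x,\ \rho x)
\]
with $\kappa$ and $\rho$ contracting. We allow $r=0$ and $l=0$. By Lemma \ref{poles}(2), the kernel of a reduced operator lies in $B(S,b)^r$ for some computable $S$ and $b$.

\begin{lemma}\label{normal}
Given an operator $f:K^n\to K^m$, one can compute invertible operators $\sigma:K^r\times K^s\to K^n$ and $\tau:K^m\to K^r\times K^l$, and a reduced operator $g$, such that $\tau f\sigma(x,y)=g(x)$.
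\end{lemma}

\begin{proof}
By Lemma \ref{clear} we may assume that $f$ is polynomial. Write $f(x)=\sum_if_i(x_i)$, where each column $f_i$ is an additive polynomial with coefficients in $K^m$. Let $I$ be the set of $i$ with $f_i\neq0$. For $i\in I$, let $q_i$ be the degree of $f_i$ and $c_i\in K^m$ its leading coefficient. Consider the additive map
\[
P:K^I\to K^m,\qquad P(x)=\sum_{i\in I}c_ix_i^{q_i}.
\]
Let $q$ be the largest $q_i$, or $1$ if $I$ is empty. The substitution
\begin{equation}\label{subst}
x_i=\sum_{j<q/q_i}t^jz_{ij}^{\,q/q_i}\qquad(i\in I)
\end{equation}
is an invertible operator, and it turns $\Lambda^{(q)}P$ into a $K$-linear map of $z$. So we can test whether $P$ has a non-trivial zero, and find one if it does.

Suppose that $P(a)=0$ with $a\neq0$. Among the $i$ with $a_i\neq0$, choose $k$ with $q_k$ maximal. Replace $x_k$ by $a_kx_k$, and replace $x_i$ by $x_i+a_ix_k^{q_k/q_i}$ for the other $i$ with $a_i\neq0$. This substitution is invertible and changes only column $k$. The new column has degree at most $q_k$, and its coefficient in that degree is $P(a)=0$. So $\sum_{i\in I}q_i$ has decreased. After finitely many steps, $P$ is injective.

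The variables of the zero columns form $y\in K^s$. In the other variables make the substitution \eqref{subst}, and then apply $\Lambda^{(q)}$ to the values. The terms of degree $q$ give an injective $K$-linear map $A:K^r\to K^{mq}$. By \eqref{rules}, the terms of lower degree give a contracting operator. Finally, compose with a $K$-linear automorphism of $K^{mq}$ which takes $Az$ to $(z,0)$.
\end{proof}

We note two consequences. First, every pp-definable subgroup can be written effectively as
\begin{equation}\label{param}
h'(U')+h''(K^{s'}),
\end{equation}
where $h',h''$ are operators and $U'$ is the kernel of a reduced operator. Second, \emph{an operator on whose image $\delta_\infty$ is bounded is zero}. Indeed, $\delta_\infty$ is then bounded on the image of $g$ by Lemma \ref{poles}(1), and this forces $r=0$ by Lemma \ref{poles}(2).

\begin{proof}[Proof of Theorem \ref{reduction}]
\textbf{Step 1:} By \eqref{param}, some operator maps $U\times K^s$ onto $\phi(K)$, where $U$ is the kernel of a reduced operator. Let $H\subseteq U\times K^s$ be the preimage of $\psi(K)$. Let $H_1$ be the projection of $H$ to $U$, and let $H_2=\{z:(0,z)\in H\}$. These groups are pp-definable, and
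\[
|\phi/\psi(K)|=[U:H_1]\cdot[K^s:H_2].
\]
We treat the two factors in turn.

\medskip
\noindent
\textbf{Step 2:} Let $U=\ker f$, with $f(x)=(x-\kappa x,\rho x)$. Write $H_1$ as in \eqref{param}, with $U'=\ker f'$ and $f'$ reduced. The image of $h''$ lies in $U$, on which $\delta_\infty$ is bounded, so $h''=0$. Choose $j$ such that $h=\kappa^jh'$ is contracting. Since $\kappa$ fixes $U$ pointwise, $h(U')=h'(U')=H_1$.

Choose $S$ and $b$ such that $f,f',h$ are regular outside $S$ and all coordinates of elements of $U$ and $U'$ lie in $B(S,b)$. Then (S1) and (S2) hold trivially. We have a simple pair of index $[U:H_1]$.

\medskip
\noindent
\textbf{Step 3:} Change notation, and write $H_2$ as in \eqref{param}, with $U'=\ker g'$ and $g'$ reduced. Apply Lemma \ref{normal} to $h''$ and transport $H_2$ by $\tau$. We may then assume that the ambient group is $K^r\times K^l$ and that
\[
H_2=\{(x-\kappa x,\rho x)+h'(u) : x\in K^r,\ u\in U'\}.
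\]

Suppose that $l>0$. Consider the elements $(0,z)$ of $H_2$, written in this form. As $\delta_\infty(h'u)$ is bounded, so is $\delta_\infty(x-\kappa x)$. By Lemma \ref{poles}, so are $\delta_\infty(x)$ and then $\delta_\infty(z)$. Hence the vectors $(0,(t^j,0,\dots,0))$, for large $j$, are pairwise incongruent modulo $H_2$. We report that the index is infinite.

Suppose that $l=0$. Choose $j$ such that $\kappa^jh'$ is contracting. Let $f$ be the zero operator on $K^r$, and put
\[
f'(x,u)=g'(u),\qquad h(x,u)=x-\kappa x+\kappa^jh'(u).
\]
Since $\kappa^jh'(u)\equiv h'(u)$ modulo $(1-\kappa)K^r$, we have $h(\ker f')=H_2$. Choose $S$ such that $\kappa$, $g'$ and $\kappa^jh'$ are regular outside $S$, and choose $b\geq2e_v(\kappa)+1$ for all $v$. Then (S1) is Lemma \ref{poles}(3).

For (S2), let $u\in U'$, $\pi\notin S$ and $\delta_\pi(h(x,u))\leq1$. By Lemma \ref{poles}, $\delta_\pi(u)\leq1$ and so $\delta_\pi(\kappa^jh'u)\leq1$. Thus $\delta_\pi(x-\kappa x)\leq1$, and Lemma \ref{poles}(2) gives $\delta_\pi(x)\leq1$. We have a simple pair of index $[K^s:H_2]$.
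\end{proof}

\section{Preparatory lemmas}\label{prep}

We first solve equations, and then compute finite indices.

\begin{proposition}\label{member}
There is an algorithm which, given an operator $f:K^n\to K^m$ and $a\in K^m$, answers whether $a\in f(K^n)$. Consequently, membership in a given pp-definable subgroup is decidable, uniformly in the pp-formula.
\end{proposition}

\begin{proof}
By Lemma \ref{normal} we may assume that $f(x)=(x-\kappa x,\rho x)$ is reduced. Choose $S$ and $b$ such that $f$ is regular outside $S$, $a\in L(S,b)^m$, and $b\geq2e_v(\kappa)+1$ for all $v$. By Lemma \ref{poles}(2), every solution of $f(x)=a$ lies in $B(S,b)^n$. It is therefore a finite sum
\[
x=x_0+\sum_{\pi\notin S}\langle\pi,c_\pi\rangle,\qquad x_0\in L(S,b)^n .
\]
Since $a$ has no poles outside $S$, \eqref{resid} gives $c_\pi\in\ker f_\pi$. Hence a solution exists only if
\[
a\in f(L(S,b)^n)+\Delta(f,S).
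\]
The converse is clear, as this group lies in the image of $f$. The group is finite and computable by Lemma \ref{defect}.

Finally, $a$ satisfies $\exists y\,(gx+fy=0)$ if and only if $-ga$ is in the image of $f$.
\end{proof}

Given a simple pair, call a place $\pi\notin S$ \emph{exceptional} if
\[
\ker f_\pi\not\subseteq h_\pi(\ker f'_\pi).
\]
This is expressed by $F_\pi\models\theta(\alpha_\pi)$, for a formula $\theta$ which we can compute from the pair.

\begin{proposition}\label{index}
A simple pair has finite index if and only if it has finitely many exceptional places. There is a procedure which halts exactly in this case and returns the index.
\end{proposition}

\begin{proof}
Suppose that there are infinitely many exceptional places. Let $\Sigma$ be given by Lemma \ref{defect} for $f$ and $S$. For each exceptional $\pi\notin\Sigma$, choose $c_\pi\in\ker f_\pi\setminus h_\pi(\ker f'_\pi)$. By the choice of $\Sigma$, we can subtract from $\langle\pi,c_\pi\rangle$ an element with poles only in $\Sigma$ to obtain some $x_\pi\in\ker f$.

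Suppose that $x_\pi-x_{\pi'}=hy$ with $\pi\neq\pi'$ and $y\in\ker f'$. Then $\delta_\pi(y)\leq1$ by (S2). By \eqref{resid}, $\res_\pi y\in\ker f'_\pi$ and $h_\pi(\res_\pi y)=c_\pi$, a contradiction. So the $x_\pi$ lie in distinct cosets, and the index is infinite.

Now suppose that there are finitely many exceptional places. The procedure of Lemma \ref{except} halts exactly in this case, and gives a finite set $S'\supseteq S$ containing them. Let $\Sigma'$ be given by Lemma \ref{defect} for $f'$ and $S'$. Let $b'$ be the larger of $b$ and $1+\max_ve_v(h)$. We claim that the finite group
\[
G=\ker f\cap L(S'\cup\Sigma',b')^n
\]
meets every coset of $h(\ker f')$ in $\ker f$.

By (S1), it is enough to consider the coset of some $x\in\ker f\cap B(S,b)^n$. Let $\pi\notin S'$ be a pole of $x$. Then $\res_\pi x\in\ker f_\pi$ and $\pi$ is not exceptional. So there is $c_\pi\in\ker f'_\pi$ with $h_\pi(c_\pi)=\res_\pi x$. Let $y_1$ be the sum of these finitely many $\langle\pi,c_\pi\rangle$.

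We have $f'(y_1)\in\Delta(f',S')$. Hence $f'(y_1)=f'(y_2)$ for some $y_2$ whose poles are simple and lie in $\Sigma'$. Thus $y=y_1-y_2$ lies in $\ker f'$ and has only simple poles. By \eqref{resid}, $x-hy$ has no pole outside $S'\cup\Sigma'$. By Lemma \ref{poles}(1), its poles have order at most $b'$. So $x-hy\in G$, which proves the claim.

The index is therefore $[G:G\cap h(\ker f')]$. We can compute it by Proposition \ref{member}, because $h(\ker f')$ is pp-definable.
\end{proof}

The last lemma is needed only for Theorem \ref{main2}. It says that requiring a value to lie in $(1-\kappa)K^r$ does not force any new equation, up to finite index.

\begin{lemma}\label{dense}
Let $\kappa:K^r\to K^r$ be contracting and put $J=(1-\kappa)K^r$. Let $f,g,h$ be operators on $K^n$, with $h$ taking values in $K^r$. Put $Z=\ker f$ and $Z_J=\{z\in Z:hz\in J\}$. If $g(Z)$ is infinite, then so is $g(Z_J)$.
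\end{lemma}

\begin{proof}
By Lemma \ref{normal} we may assume that $f$ is a reduced operator in a first block of variables and does not involve the remaining $s$ variables. So $Z=U\times K^s$, with $U$ the kernel of a reduced operator. Replacing $g$ by $\Lambda^{(q)}g$ and $h$ by $\kappa^jh$ affects neither hypothesis nor conclusion. So we may assume that $g$ and $h$ are Cartier operators. Choose $S$ such that $f,g,h,\kappa$ are regular outside $S$. Let $\xi$ be transcendental over $\F_p$, and let $\Omega$ be an algebraic closure of $\F_p(\xi)$.

\medskip
\noindent
\textbf{Step 1:} \emph{There is $c\in\Omega^n$ with $f_\xi(c)=0$ and $g_\xi(c)\neq0$.}

Suppose first that $g$ does not vanish on $0\times K^s$. Then one of the last $s$ columns of $g$ has an entry $\sum a_{q,i}\Lambda_{q,i}$ with some $a_{q,i}\neq0$. The corresponding entry of $g_\xi$ is
\[
c\mapsto\sum_q\Big(\sum_{i<q}a_{q,i}(\xi)\,\xi^{(q-1-i)/q}\Big)c^{1/q}.
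\]
The elements $\xi^{j/q}$ with $0\leq j<q$ are linearly independent over $\F_p(\xi)$, so this function on $\Omega$ is not zero. We take $c$ supported in that coordinate.

Otherwise $g(U\times0)$ is infinite. The coordinates of its elements lie in some $B(S,b)$, so infinitely many $\pi\notin S$ occur as their poles. By \eqref{resid}, for each such $\pi$ there is $c\in\ker f_\pi$ with $g_\pi(c)\neq0$. Consider the set of $\alpha\in\Omega$ outside $S$ for which $g_\alpha$ does not vanish on $\ker f_\alpha$. It is infinite, and definable without parameters in the algebraically closed field $\Omega$. So it contains $\xi$.

\medskip
\noindent
\textbf{Step 2:} \emph{There is $y\in\Omega^r$ with $y-\kappa_\xi(y)=h_\xi(c)$.}

Substitute $y_i=z_i^q$ with $q$ large. The $i$-th coordinate of $y-\kappa_\xi(y)$ becomes $z_i^q$ plus an additive polynomial of lower degree. We obtain an endomorphism of the connected algebraic group $\Omega^r$ with finite kernel, and such a map is surjective.

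\medskip
\noindent
\textbf{Step 3:} Choose a finite extension $K_1$ of $\F_p(\xi)$ containing the coordinates of $c$ and $y$ and all the roots which occur in Steps 1 and 2. Infinitely many places of $K_1$ have the same residue field $F_\pi$ as the place $\pi$ of $\F_p(\xi)$ below them. This follows from Chebotarev's theorem for the maximal separable subextension, since a purely inseparable extension does not change the finite residue fields. Discard finitely many of these places and reduce modulo the others. For infinitely many $\pi\notin S$ we obtain tuples $c_\pi,y_\pi$ over $F_\pi$ with
\[
f_\pi(c_\pi)=0,\qquad g_\pi(c_\pi)\neq0,\qquad h_\pi(c_\pi)=y_\pi-\kappa_\pi(y_\pi).
\]

Put $z_\pi=\langle\pi,c_\pi\rangle$. By Lemma \ref{local}, the elements $fz_\pi$ and $hz_\pi-(1-\kappa)\langle\pi,y_\pi\rangle$ lie in finite groups independent of $\pi$. So both are constant on an infinite set of places $\pi$. For distinct $\pi,\pi'$ in this set, $z_\pi-z_{\pi'}\in Z_J$, and $g(z_\pi-z_{\pi'})$ has a pole at $\pi$. Hence $g(Z_J)$ is infinite.
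\end{proof}

\section{The main theorems}\label{main}

Let $E$ be a finite extension of $K$, with basis $w_1,\dots,w_r$. In these coordinates, multiplication by an element of $E$ is $K$-linear, and the Frobenius map of $E$ is the polynomial operator $\sum x_jw_j\mapsto\sum x_j^pw_j^p$. So formulae of $L(E)$ translate effectively into formulae of $L(K)$ with $r$ times as many variables. Existential formulae translate into existential formulae.

\begin{theorem}\label{main1}
For every global function field $E$, the theory $T(E)$ is decidable.
\end{theorem}

\begin{proof}
By the translation above we may assume that $E=K$. A sentence of $L(K)$ is a formula of the language of $K[\Phi]$-modules evaluated at a tuple from $K$. By Fact \ref{BM}, it is enough to evaluate pp-formulae at given tuples and to decide invariants sentences. The first is Proposition \ref{member}.

To decide whether $|\phi/\psi(K)|\geq n$, run the following two procedures in parallel.
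\begin{enumerate}
\item Search for $n$ elements of $\phi(K)$ whose pairwise differences are not in $\psi(K)$. Each candidate can be tested by Proposition \ref{member}.
\item Apply Theorem \ref{reduction}. If it returns two simple pairs, apply the procedure of Proposition \ref{index} to both and multiply the results.
\end{enumerate}
If the invariant is infinite, then (1) halts. If it is finite, then (2) halts and returns its value. Whichever procedure halts first answers the question correctly.
\end{proof}

\begin{theorem}\label{main2}
Let $E$ be a finite separable extension of $\F_p(t)$. The subset of $E$ defined by
\[
\neg\,\exists y_0\dots\exists y_{p-1}\ \Big(x=\sum_{i<p}t^iy_i^p-y_{p-1}\Big)
\]
is not definable by an existential formula of $L(E)$. Hence $T(E)$ is not model complete.
\end{theorem}

\begin{proof}
By separability, every $y\in E$ is uniquely of the form $\sum_{i<p}t^iy_i^p$. Put $\kappa(y)=y_{p-1}$ and $J=(1-\kappa)E$. The set in the statement is $E\setminus J$. Again by separability, $w_1^p,\dots,w_r^p$ is a basis of $E$ over $K$, and
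\[
\kappa\Big(\sum_jx_jw_j^p\Big)=\sum_j\Lambda_{p,p-1}(x_j)\,w_j\qquad(x_j\in K).
\]
So $\kappa$ is a contracting operator when we identify $E$ with $K^r$.

\medskip
\noindent
\textbf{Step 1:} \emph{$J$ has infinite index in $E$.}

The trace $E\to K$ is surjective and intertwines $\kappa$ with $\Lambda_{p,p-1}$, so we may assume for this step that $E=K$. Then $\kappa_\pi(c)=c^{1/p}$. For each $\pi$, choose $c_\pi\in F_\pi$ with non-zero trace to $\F_p$. Suppose that $\langle\pi,c_\pi\rangle-\langle\pi',c_{\pi'}\rangle=y-\kappa y$ with $\pi\neq\pi'$. By Lemma \ref{poles}(2), $\delta_\pi(y)\leq1$. So \eqref{resid} gives $c_\pi=z-z^{1/p}$, where $z=\res_\pi y$. This element has trace zero, a contradiction. Hence the $\langle\pi,c_\pi\rangle$ are pairwise incongruent modulo $J$.

\medskip
\noindent
\textbf{Step 2:} Suppose that $K^r\setminus J$ is existentially definable in $L(K)$. Then it is a finite union of sets $h(D)$, where $h:K^n\to K^r$ is a coordinate projection and
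\[
D=\{z\in K^n : fz=a,\ g_1z\neq a_1,\dots,g_kz\neq a_k\}
\]
for some operators $f,g_j$ and constants $a,a_j$.

If $g_j(\ker f)$ is finite, then $g_j$ takes finitely many values on the solutions of $fz=a$. We can then replace the $j$-th inequation by a finite disjunction of equations, and absorb each of them into $f$. This lowers the number of inequations. So we may assume that every $g_j(\ker f)$ is infinite.

We claim that no solution $z_0$ of $fz=a$ has $hz_0\in J$. Suppose that one does, and let $Z_J$ be as in Lemma \ref{dense}. Every element of $z_0+Z_J$ solves $fz=a$ and is mapped into $J$ by $h$. It is therefore not in $D$, and so satisfies one of the equations $g_jz=a_j$. Thus $Z_J$ is covered by finitely many cosets of the subgroups $Z_J\cap\ker g_j$. By Lemma \ref{dense} these all have infinite index in $Z_J$, which contradicts Fact \ref{Neumann}.

By the claim, we may delete all the inequations without changing the union of the sets $h(D)$. So $K^r\setminus J$ is a finite union of cosets of subgroups. Together with $J$, these cosets cover $K^r$. By Step 1 and Fact \ref{Neumann}, they cover $K^r$ without $J$. This is impossible, since none of them contains $0$.

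Finally, in a model complete theory every formula is equivalent to an existential one. So $T(E)$ is not model complete.
\end{proof}

\begin{remark}
By Fact \ref{BM}, every formula of $L(E)$ is equivalent in $T(E)$ to a Boolean combination of existential formulae. Theorem \ref{main2} shows that the negations in such a combination cannot be removed, in contrast with the polynomial rings and their localizations treated in \cite{PZ} and \cite{CKP1}.
\end{remark}

\end{document}
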